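\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Static charged perfect fluid with an arbitrary relation between the potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static charged perfect fluids with a barotropic equation of state are considered, with the
Weyl-Majumdar relation replaced by an arbitrary functional relation between the gravitational and
electrostatic potentials. It is shown that, locally, either Weyl's quadratic relation holds or the
solution has spherical, plane, hyperbolic or cylindrical symmetry. An isolated body with positive
pressure and a nondecreasing equation of state is proved to be spherically symmetric, with $|Q|<M$.
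If the charge density is a function of the pressure and the charge per particle is not constant
over any range of pressures, no relation between the potentials needs to be assumed. In particular,
for linear matter laws, Ida's Helmholtz solutions are the only charged solutions without the above
symmetries.
\end{abstract}

\maketitle

\section{Introduction}

A self-gravitating fluid body at rest is a ball in Newtonian theory \cite{Lich}. Electric charge can
defeat this conclusion, since dust whose charge density $\sigma$ and mass density $\mu$ satisfy
$\sigma=\pm\mu$ stays at rest in any shape. Both facts have counterparts in general relativity. It is
natural to ask which of the two describes a fluid that has both charge and pressure.

The static metric and the vector potential will be written as
\begin{equation}
g=-N^2dt^2+N^{-2}h,\qquad A=-\psi\,dt ,
\end{equation}
where $N>0$, $\psi$ and the Riemannian metric $h$ are defined on a 3-manifold $\Sigma$. A field is of
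\emph{Weyl type} if the two potentials are functionally related, that is,
\begin{equation}
dN\wedge d\psi=0. \label{type}
\end{equation}
Weyl \cite{Weyl} and Majumdar \cite{Maj} found that, without sources, a nonconstant $\psi$ must then
satisfy
\begin{equation}
(\psi-\psi_0)^2=N^2+c \label{Weyl}
\end{equation}
with constants $\psi_0$ and $c$. The case $c=0$ is the Weyl-Majumdar relation. It gives the
Majumdar-Papapetrou fields \cite{Maj,Pap} and their dust sources, which were studied by Das
\cite{Das}, by De and Raychaudhuri \cite{DeR} and by Bonnor \cite{Bon}. Gautreau and Hoffman
\cite{GH} obtained the balance between $\sigma$, $\mu$ and the pressure $p$ that follows from
(\ref{Weyl}).

Ida \cite{Ida} imposed the Weyl-Majumdar relation on a fluid with pressure. He showed that $h$ then
has constant curvature and that only one field equation remains. For a linear equation of state it is
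a Helmholtz equation for $1/N$, whose solutions need have no symmetry. He suggested that an object
with a given equation of state might settle into a non-spherical balanced state. Guilfoyle \cite{Gui}
obtained the constant curvature as well, and noted that a bounded fluid with $c=0$ must be dust. He
also showed that relations other than (\ref{Weyl}) occur inside matter, by constructing spherical
solutions. Lemos and Zanchin \cite{LZ} developed the theory of these relations in all dimensions, and
Yazadjiev \cite{Yaz} generated charged interiors from neutral ones and added a dilaton to Ida's
reduction. These works do not determine which relations allow solutions without symmetry, or the
shape of an isolated body.

For a neutral fluid the shape is known. After work of K\"unzle \cite{Kun}, Beig and Simon \cite{BS},
and Lindblom and Masood-ul-Alam \cite{LM}, spherical symmetry was proved by Masood-ul-Alam \cite{MuA}
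for nondecreasing equations of state. In models of charged stars, such as those of
Refs.~\cite{Ray,ALZ}, it is an assumption. We know of no earlier proof for them.

In this paper we keep an equation of state $\mu=\mu(p)$ and allow any relation (\ref{type}). We show
that the relations which admit inhomogeneous equipotentials are exactly (\ref{Weyl}) and
$\psi={\rm const}$ (Theorem~\ref{T1}). For a large class of matter laws, which includes Ida's,
(\ref{type}) itself follows from the field equations (Theorem~\ref{T2}). Both results are derived in
Sec.~\ref{S2}. In Sec.~\ref{S3} we prove that an isolated body of Weyl type with positive pressure and
$d\mu/dp\ge0$ is spherical and has $|Q|<M$ (Theorem~\ref{T3}). There is no restriction on the
strength of the field or on the ratio $\sigma/\mu$. One of the two cases of the proof ends with an
application of Masood-ul-Alam's theorem. Particular matter laws are treated in Sec.~\ref{S4}.

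\section{Field equations}\label{S2}

Put $U=\ln N$, $P=8\pi p/N^2$ and $\lambda=4\pi(\mu+3p)/N^2$. With all operators and norms referring
to $h$, the Einstein-Maxwell and Euler equations for a static fluid are \cite{Ida}
\begin{align}
\Ric&=2\,dU\otimes dU-2N^{-2}d\psi\otimes d\psi-2Ph, \label{ric}\\
\Delta U&=N^{-2}|d\psi|^2+\lambda, \label{lap}\\
\Div(N^{-2}\nabla\psi)&=-4\pi\sigma N^{-3}, \label{max}\\
0&=N\,dp+(\mu+p)\,dN+\sigma\,d\psi. \label{eul}
\end{align}
In this section all fields are smooth, and $\mu=\mu(p)$.

Assume (\ref{type}), and work near a regular point of $U$, that is, a point where $w=|dU|\neq0$.
There $\psi$ is a function of $U$. By (\ref{eul}) so is $p$, and hence so are $\mu$, $P$ and
$\lambda$. Write $q=d\psi/dN$ and $\varepsilon=1-q^2$, and let a prime denote $d/dU$. Equations
(\ref{ric}), (\ref{lap}) and (\ref{eul}) become
\begin{equation}
\Ric=2\varepsilon\,dU\otimes dU-2Ph,\qquad \Delta U=q^2w^2+\lambda,\qquad p'+\mu+p+q\sigma=0.
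\label{red}
\end{equation}
Inserting $N^{-2}\nabla\psi=qN^{-1}\nabla U$ in (\ref{max}), we recover an identity of Guilfoyle
\cite{Gui},
\begin{equation}
Bw^2=-4\pi N^{-2}\left[\sigma+q(\mu+3p)\right],\qquad B=q'-q+q^3 . \label{B}
\end{equation}
Thus $B$ vanishes at a regular point exactly when the 1-form
\begin{equation}
\vartheta=(\mu+3p)\,d\psi+\sigma\,dN
\end{equation}
does. We call the fluid \emph{balanced} where $\vartheta=0$.

If $B=0$ on an interval, then $q'=q(1-q^2)$. Either $q=0$ identically, or $q$ has no zero and
\begin{equation}
c=N^2(q^{-2}-1),\qquad \psi_0=\psi-N/q \label{first}
\end{equation}
are constants. The second possibility is the relation (\ref{Weyl}).

If $B\ne0$, multiply (\ref{B}) by $q$ and eliminate $q\sigma$ with (\ref{red}). This gives
\begin{equation}
qB\,w^2=4\pi N^{-2}\left[p'+\mu+p-q^2(\mu+3p)\right]. \label{key}
\end{equation}
The right-hand side depends only on $U$. The zeros of $q$ are isolated, because $q'=B\neq0$ at such a
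zero. By continuity, $w$ is a function of $U$.

To see what this implies, foliate the space by the level surfaces of $U$, which we call leaves, and
write $h=a^2dU^2+\gamma$ with $a=1/w$. A dot denotes the Lie derivative along $X=\nabla U/w^2$. Let
$D$, $\Delta_\gamma$ and $\G$ be the connection, Laplacian and Gauss curvature of a leaf. Let $K$ be
its shape operator, with trace $H$; indices are moved with $\gamma$. In three dimensions the Ricci
tensor determines the curvature. By (\ref{red}), the sectional curvature is $\varepsilon w^2-P$ for
planes containing $X$, and $-\varepsilon w^2-P$ for the tangent planes of the leaves. The equation for
$\Delta U$ and the Riccati, Codazzi and Gauss equations therefore read
\begin{align}
\dot\gamma&=2aK,\qquad \dot a=a^2H-q^2a-\lambda a^3, \label{adot}\\
\dot K&=-D^2a-a\left[K^2+(\varepsilon a^{-2}-P)\,{\rm Id}\right], \label{Kdot}\\
D_iK_{jk}&=D_jK_{ik},\qquad \G=\det K-\varepsilon a^{-2}-P. \label{GC}
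\end{align}

Call a leaf \emph{uniform} if $a$ and both principal curvatures $k_1,k_2$ are constant on it. If
$k_1\ne k_2$ on such a leaf, the Codazzi equation says that $k_1-k_2$ times the connection form of the
principal frame vanishes. The frame is then parallel and the leaf is flat. Hence a connected leaf is
uniform if and only if $Da=0$ and $DK=0$.

Now let $a=a(U)$. Then (\ref{adot}) gives $DH=0$, and the trace of (\ref{Kdot}) gives
$D\,\tr K^2=0$, so all leaves are uniform. The trace-free part $K^\circ$ of $K$ obeys
$\dot K^\circ=-aHK^\circ$. Thus either all leaves are umbilic, or none is and the principal directions
are preserved by the flow of $X$. With $ds=a\,dU$, integration of $\dot\gamma=2aK$ gives
\begin{equation}
h=ds^2+r(s)^2\gamma_0\qquad\text{or}\qquad h=ds^2+r_1(s)^2dx^2+r_2(s)^2dy^2, \label{forms}
\end{equation}
where $\gamma_0$ has constant curvature. By (\ref{B}), $\sigma$ also depends only on $s$. (The passage
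from $w=w(U)$ to symmetry is familiar for neutral fluids \cite{Kun}; see also Ref.~\cite{Gui2} for
electrovacuum fields with geodesic lines of force.) The set $\{B\ne0\}$ together with the interior of
$\{B=0\}$ is open and dense, so we have proved the following.

\begin{theorem}\label{T1}
Consider a static charged perfect fluid of Weyl type with $\mu=\mu(p)$. Each point of an open dense
subset of $\{dN\ne0\}$ has a neighbourhood in which one of the following holds.
\begin{enumerate}
\item[(i)] The fluid is balanced, and $\psi$ is constant or satisfies (\ref{Weyl}).
\item[(ii)] The metric $h$ has one of the forms (\ref{forms}), and $N,\psi,\mu,p,\sigma$ depend only
on $s$. The solution thus has spherical, plane, hyperbolic or cylindrical symmetry.
\end{enumerate}
Alternative (ii) holds near every regular point at which $\vartheta\ne0$.
\end{theorem}

Next we remove the assumption (\ref{type}). Suppose that the charge density also obeys a matter law
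$\sigma=\sigma(p)$, and that $\mu+p$ and $\sigma$ have no common zero. Take the exterior derivative of
(\ref{eul}), and also its wedge product with $dp$. With a subscript $p$ for $d/dp$, this gives
\begin{equation}
\mu_p\,dp\wedge dN+\sigma_p\,dp\wedge d\psi=0,\qquad
(\mu+p)\,dp\wedge dN+\sigma\,dp\wedge d\psi=0 .
\end{equation}
The determinant of this system is
\begin{equation}
J(p)=\sigma\mu_p-(\mu+p)\sigma_p .
\end{equation}
If $dN\wedge d\psi\ne0$ on an open set, then $dp\ne0$ there by (\ref{eul}), so $p$ takes an interval
of values. At a point of this set with $J\ne0$, both $dN$ and $d\psi$ would be parallel to $dp$, which
is impossible. Hence $J$ vanishes on that interval.

\begin{theorem}\label{T2}
Let $\mu=\mu(p)$ and $\sigma=\sigma(p)$, where $\mu+p$ and $\sigma$ have no common zero. If $J$ does
not vanish identically on any interval, then every static solution is of Weyl type.
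\end{theorem}

For $\mu+p>0$ the particle density $n$ is defined by $dn/n=d\mu/(\mu+p)$, and
$J=-(\mu+p)\,n\,(\sigma/n)_p$. The hypothesis therefore says that the charge per particle is not
constant over any range of pressures.

A fluid may be balanced in some layers and unbalanced in others. For the global problem we need to
know that symmetry, once present, passes through all of them.

\begin{lemma}
Let $S$ be a connected surface and $I$ an interval, which may contain its end points. Suppose that
(\ref{adot})--(\ref{GC}) hold on $I\times S$, where $a>0$ and $\gamma$ are smooth and $q,P,\lambda$
are smooth functions of $U\in I$. If one leaf is uniform, then all leaves are uniform.
\end{lemma}

\begin{proof}
Put $\eta=Da$, $\Theta=DK$ and $\xi=(\eta,\Theta)$. Let $O_0$ stand for any expression linear in $\xi$
with smooth coefficients, and $O_1$ for any such expression in $\xi$, $D\xi$ and $\dot\xi$. Since
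$\dot\gamma=2aK$, the rate of change of the connection $D$ is $O_0$. By the Gauss equation,
$D\G=O_0$. Applying $D$ to (\ref{adot}) and (\ref{Kdot}), we find
\begin{equation}
\dot\eta=a^2DH+(2aH-q^2-3\lambda a^2)\,\eta,\qquad \dot\Theta=-D^2\eta+O_0, \label{xi}
\end{equation}
where $DH=\tr\,\Theta$. In particular, $\xi=\dot\xi=0$ on a uniform leaf.

The first of these equations gives $\ddot\eta=O_1$, and the second gives $D^2\eta=O_1$. Differentiate
the second along $X$. Commuting the dot with $D^2$ produces only multiples of $\eta$, $D\eta$ and
$D^2\eta$, so
\[
\ddot\Theta=-D^2\dot\eta+O_1=-a^2D^3H+O_1 .
\]
The Codazzi equation implies Simons' identity $\Delta_\gamma K=D^2H+\G\,(2K-H\,{\rm Id})$. Apply $D$
to it and commute $D$ with $\Delta_\gamma$. The extra terms are of the types $\G\,DK$ and $K\,D\G$, so
$D^3H=\Delta_\gamma\Theta+O_0$. Altogether,
\begin{equation}
\ddot\xi+a^2\Delta_\gamma\xi=O_1 .
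\end{equation}
In local coordinates the components of $\xi$ thus satisfy
$|L\xi^A|\le C\sum_B(|\xi^B|+|\partial\xi^B|)$, where $L$ is a scalar elliptic operator of second
order with smooth real coefficients. By Aronszajn's theorem \cite{Aro}, a $C^{1,1}$ solution of such a
system on a connected domain vanishes identically if it vanishes on an open subset. Restrict $\xi$ to
one side of the uniform leaf and extend it by zero to the other side, extending $L$ smoothly if the
leaf is an end of $I\times S$. The result is $C^{1,1}$ because $\xi=\dot\xi=0$ on the leaf. Hence
$\xi=0$.
\end{proof}

\section{Isolated bodies}\label{S3}

By an \emph{isolated configuration} we mean a solution of (\ref{ric})--(\ref{eul}) with the following
properties.
\begin{enumerate}
\item[(a)] $\Sigma$ is connected and orientable, and is the union of a compact set and one
asymptotically flat end. In the end, $h_{ij}=\delta_{ij}+O(|x|^{-2})$, $N=1-M/|x|+O(|x|^{-2})$ and
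$\psi=Q/|x|+O(|x|^{-2})$, with the corresponding decay of derivatives.
\item[(b)] The pressure is continuous and nonnegative, and $\Omega=\{p>0\}$ is the interior of a
nonempty compact region with smooth boundary. In $\Omega$ we have $\mu=\mu(p)>0$, where $\mu(p)$ is
smooth for $p>0$ and continuous at $p=0$. The exterior $V=\Sigma\setminus\overline\Omega$ is
connected, and $\mu=\sigma=0$ in $V$.
\item[(c)] The fields $h$, $N$ and $\psi$ are $C^1$ on $\Sigma$, $C^2$ on $\overline\Omega$, and
smooth on $\Omega$ and on $\overline V$.
\end{enumerate}
The densities may jump at the surface, and $\Omega$ may have several components. Throughout this
section we assume (\ref{type}) in $\Omega$ only. We begin with three observations.

First, (\ref{lap}) gives $\Delta U\ge0$, with strict inequality in $\Omega$. Hence $U<0$ and $M>0$,
and the regular points of $U$ are dense in $\Omega$. The sets $\{U\le{\rm const}<0\}$ are compact, and
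the level sets of $U$ with values close to $0$ are spheres.

Second, consider a connected level surface of $U$ on which $w>0$. On it $p$ is continuous, and locally
constant where it is positive, so $p$ is constant. Near any regular point, $\Omega$ and therefore
$\overline\Omega$ are thus unions of level surfaces. It follows that a connected regular leaf lies
entirely in one of the sets $\Omega$, $\partial\Omega$ and $V$.

Third, suppose that on a component of $\partial\Omega$ we have $N=N_1$, $\psi=\psi_1$ and
$d\psi=q_1dN$, with constants $N_1,\psi_1,q_1$. Following Majumdar \cite{Maj}, consider
\begin{equation}
Y=q_1\left[N^2-N_1^2-(\psi-\psi_1)^2\right]-2N_1(\psi-\psi_1). \label{Y}
\end{equation}
Equations (\ref{lap}) and (\ref{max}) give $\Div(N^{-2}\nabla Y)=0$ in $V$, and $Y$ and $dY$ vanish on
that component. By unique continuation, $Y=0$ throughout $V$. So $\psi$ is constant in $V$ if $q_1=0$.
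Otherwise (\ref{Weyl}) holds in $V$, with the constants (\ref{first}) evaluated on the surface.

\subsection{Unbalanced fluid ($\vartheta\not\equiv0$)}

By Sard's theorem there is a point of $\Omega$ with $\vartheta\neq0$ at which $U$ takes a regular
value $U_0$ of $U|_\Omega$. Let $S$ be the component of $\{U=U_0\}\cap\Omega$ through this point. The
pressure is a positive constant on $S$, so $S$ is a closed surface.

The vector field $X$ is locally Lipschitz on $\{w>0\}$. Let $S_U$, $U_-<U<U_+$, be the maximal family
of leaves obtained from $S=S_{U_0}$ by its flow. Near $S$, the function $B$ depends only on $U$ and is
nonzero. So $w=w(U)$ by (\ref{key}), and $S$ is uniform. By the Lemma the leaves remain uniform as
long as they stay in $\Omega$.

Let us follow them outwards. Suppose that $S_{U_1}$ is the first leaf not contained in $\Omega$. It is
then a component of $\partial\Omega$. By (c), the quantities $a$, $\psi$, $q$ and the principal
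curvatures are constant on it, and have the same values when computed from the exterior. Hence $Y=0$
in $V$. For $N\ge N_1$ this equation makes $\psi$ a smooth function of $U$, because
$N^2+c\ge N_1^2/q_1^2>0$ when $q_1\ne0$.

The leaves just beyond $S_{U_1}$ lie in $V$, and no later leaf meets $\overline\Omega$. Indeed, the
first one to do so would lie entirely in $\partial\Omega$, and the leaves in between would form a
bounded component of $V$. The Lemma, applied from $S_{U_1}$ with $P=\lambda=0$, now shows that all
leaves with $U_0\le U<U_+$ are uniform.

We claim that $U_+=0$. Otherwise these leaves stay in a compact set, on which $w$ and $|dw/ds|$ are
bounded; here $ds=dU/w$. Since $\Delta U\ge0$, the flux $w|S_U|$ is at least its initial value
$F_0>0$, where $|S_U|$ is the area. The volume swept out is finite, so
\begin{equation}
F_0\int\frac{ds}{w}\le\int|S_U|\,ds<\infty .
\end{equation}
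As $w$ is bounded, $s$ has a finite range. As $w$ is Lipschitz in $s$, the convergence of the integral
keeps $w$ away from zero. The flow could then be continued beyond $U_+$, which is a contradiction.

The leaves therefore do leave $\Omega$, and they are eventually large spheres. A sphere carries no
flat metric, so all the uniform leaves are umbilic and round. The leaves with $U>U_1$ form an open and
closed subset of $V$, and hence fill $V$. Thus $\partial\Omega=S_{U_1}$. All leaves with $U<U_1$ then
lie in $\Omega$, and they are uniform by the Lemma. On the open set $\mathcal C$ covered by all the
leaves,
\begin{equation}
h=ds^2+r(s)^2d\omega^2,\qquad s_*<s<\infty,
\end{equation}
where $d\omega^2$ is the unit sphere. With $e=|dU|^2-N^{-2}|d\psi|^2$, Eqs.~(\ref{Kdot}) and
(\ref{GC}) reduce to
\begin{equation}
r_{ss}=(P-e)\,r,\qquad r_s^2=1+r^2(e+P). \label{rad}
\end{equation}

It remains to examine the inner end. Any path from $\partial\Omega$ to an inner leaf is at least as
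long as the difference of their values of $s$. Since $\overline\Omega$ is compact, $s_*$ is finite.
The coefficient $P-e$ is bounded, so $r$ and $r_s$ have limits at $s_*$. Moreover $w\to0$ there, by
maximality.

Suppose that $r(s_*)>0$, and put $Z=\Sigma\setminus\mathcal C\subset\Omega$. The integral of
$\Delta U$ over the region inside a leaf is $4\pi r^2w$, which tends to zero. Since $\Delta U>0$ in
$\Omega$, the set $Z$ has zero volume. Integrating (\ref{max}) over the same regions shows that
$d\psi\to0$. Thus $e\to0$, and $r_s(s_*)\ne0$ by (\ref{rad}).

Having no interior, $Z$ is the set of end points of the radial geodesics. It is therefore an immersed
sphere, with mean curvature $2r_s/r\ne0$ with respect to the normal $\partial_s$. On $Z$ we have
$dU=0$ and $\Delta U>0$. Near any of its points, $Z$ thus lies in a smooth surface
$\{\partial_1U=0\}$ for a suitable coordinate $x^1$, and so coincides with that surface. Both sides of
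the surface belong to $\mathcal C$, so radial geodesics end on it from both sides. Its mean curvature
would then have the same nonzero value for both choices of the normal, which is impossible.

Hence $r(s_*)=0$, and the leaves shrink to a point. The complement of this point is connected and
contains $\mathcal C$ as an open and closed subset, so it equals $\mathcal C$. The configuration is a
single spherically symmetric ball in $\Sigma\cong\mathbb R^3$.

Finally, put $\mathcal I=r^2(r_s^2-1)=r^4(e+P)$. By (\ref{rad}), $\mathcal I_s=4r^3r_sP$. At the
centre, $\mathcal I=0$ and $r_s=1$. As long as $r_s>0$ we have $\mathcal I\ge0$, and so $r_s\ge1$.
Therefore $r_s\ge1$ everywhere. At infinity $\mathcal I\to M^2-Q^2$, which gives
\begin{equation}
M^2-Q^2=32\pi\int \frac{p\,r^3}{N^2}\,dr>0 . \label{MQ}
\end{equation}

\subsection{Balanced fluid ($\vartheta\equiv0$)}

In this case $q=-\sigma/(\mu+3p)$ is smooth on all of $\Omega$, and $d\psi=q\,dN$. From (\ref{B}) and
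(\ref{eul}),
\begin{equation}
dq=q(1-q^2)\,dU,\qquad dP=-2(1-q^2)\lambda\,dU . \label{bal}
\end{equation}
These equations hold at regular points, and hence everywhere in $\Omega$ by continuity. Let $\Omega_1$
be a component of $\Omega$. By uniqueness for the first equation along curves, each of $q$ and $1-q^2$
either vanishes identically on $\Omega_1$ or keeps a fixed sign.

The function $P$ vanishes on $\partial\Omega_1$ and has a positive maximum inside. This excludes
$q^2=1$, for which $P$ is constant; this is Guilfoyle's observation \cite{Gui}. It also excludes
$q^2>1$, since at the maximum we would have $dU=0$ and $\Delta P=2(q^2-1)\lambda\,\Delta U>0$. Hence
$q^2<1$. Either $q=0$, or (\ref{first}) gives
\begin{equation}
q=\pm\frac{N}{\sqrt{N^2+c}},\qquad \psi=\psi_0\pm\sqrt{N^2+c},\qquad c>0 . \label{under}
\end{equation}

The second equation of (\ref{bal}) is now an ordinary differential equation for $P(U)$, smooth for
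$P>0$. Since $\Omega_1$ is connected, the values of $(U,P)$ lie on a single solution curve, along
which $P$ strictly decreases. So $U$ takes a constant value $U_1$ on $\partial\Omega_1$, and $U<U_1$
inside. By Hopf's lemma, $dU\ne0$ on $\partial\Omega_1$.

The argument with (\ref{Y}) extends the relation between $\psi$ and $N$ from $\Omega_1$ to $V$. At
infinity it gives $Q=-q|_{N=1}M$, so $|Q|<M$. The ratio $Q/M$ and the condition $\psi\to0$ determine
the relation. It is therefore the same for all components, and holds on the whole of $\Sigma$.

From now on let $\Omega$ be connected, and let $\mu_p\ge0$. In $V$ we have $\Delta U=q^2|dU|^2$, so
the strong minimum principle gives $U>U_1$ there. Thus $\Omega=\{U<U_1\}$.

We remove the charge by the inverse of Harrison's transformation \cite{Har}, which was applied to
fluid interiors in Ref.~\cite{Yaz}. Put $T=\sqrt{1-q^2}$, which satisfies $T'=-T(1-T^2)$, and put
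$\rho=\mu+3p$. Define
\begin{equation}
u=\int_0^UT\,dU,\qquad \chi=e^{2(u-U)},\qquad p_0=\chi p,\qquad \mu_0=\chi\,(T\rho-3p).
\end{equation}
Then (\ref{red}) and (\ref{bal}) give
\begin{equation}
\Ric=2\,du\otimes du-16\pi e^{-2u}p_0\,h,\qquad \Delta u=T\lambda=4\pi e^{-2u}(\mu_0+3p_0),\qquad
dp_0=-(\mu_0+p_0)\,du .
\end{equation}
So $-e^{2u}dt^2+e^{-2u}h$ is an asymptotically flat neutral fluid solution with density $\mu_0$ and
pressure $p_0$.

We must show that its equation of state is positive and nondecreasing. This is not evident, because
$\mu_0$ contains a negative multiple of $p$. If $q=0$ the transformation is the identity, so let
$0<T<1$. Euler's equation reads $p'=2p-T^2\rho$. Wherever $p'=0$ we have $\rho'=0$, and therefore
\begin{equation}
p''=2T^2(1-T^2)\rho>0 .
\end{equation}
If $p'\ge0$ at some value of $U$, then $p(U)$ would increase just beyond it. Since $p(U_1)=0$, it
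would then have a local maximum, which the last inequality forbids. Hence $p'<0$ and $\mu'\le0$. Using
$\chi'=-2(1-T)\chi$, we compute
\begin{align}
\mu_0'/\chi&=T\mu'-(1-T)\left[2(T\rho-3p)+T(1+T)\rho+3(2p-T^2\rho)\right]\nonumber\\
&=T\left[\mu'-(1-T)(3-2T)\rho\right]<0 .
\end{align}
At the surface, $\mu_0\to\chi T\mu(0)\ge0$. So $\mu_0>0$ inside, and $p_0'=-T(\mu_0+p_0)<0$. Thus
$\mu_0$ is a positive increasing function of $p_0$, smooth for $p_0>0$.

We now use the following theorem of Masood-ul-Alam \cite{MuA}. \emph{Consider a static,
asymptotically flat, neutral perfect fluid solution with complete slices and positive lapse, whose
lapse and spatial metric are $C^{1,1}$. Let the pressure be bounded, and positive exactly where the
lapse is below a constant less than $1$, with vacuum elsewhere. Let the density be a positive,
nondecreasing, piecewise $C^1$ function of the pressure for positive pressure. Then the solution is
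spherically symmetric.}

All these hypotheses have been checked, so $h$ and $u$ are spherically symmetric. So are $N$, $\psi$,
$\mu$, $p$ and $\sigma$, which are functions of $u$. Combining the two cases, we obtain our main
result.

\begin{theorem}\label{T3}
Let an isolated configuration be of Weyl type inside the fluid; this is automatic for the matter laws
of Theorem~\ref{T2}. Then $|Q|<M$, and at least one of the following holds.
\begin{enumerate}
\item[(i)] The configuration is a single spherically symmetric ball.
\item[(ii)] The fluid is balanced, and on all of $\Sigma$ either $\psi=0$ or (\ref{Weyl}) holds with
$c>0$.
\end{enumerate}
If the fluid region is connected and $d\mu/dp\ge0$, then the configuration is spherically symmetric in
both cases, and its exterior is a Reissner-Nordstr\"om field with $|Q|<M$.
\end{theorem}

\section{Examples}\label{S4}

\subsection{Linear matter laws}

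Let $\mu=\alpha p$ and $\sigma=\beta p$, with constants $\alpha$ and $\beta\ne0$, and let $p\ne0$ have
either sign. This class contains the matter of Ida's Helmholtz solutions. Here $J=-\beta p\neq0$, so
every static solution is of Weyl type.

In alternative (i) of Theorem~\ref{T1} we have $\beta+(\alpha+3)q=0$, so $q$ is a nonzero constant.
The equation $q'=q(1-q^2)$ then forces $q=\pm1$. This is the Weyl-Majumdar relation, and it requires
$|\beta|=|\alpha+3|$. By (\ref{bal}), $P$ is constant. By (\ref{red}), $h$ has constant curvature $-P$
and
\begin{equation}
(\Delta+\lambda)N^{-1}=0,\qquad \lambda=\tfrac12(\alpha+3)P,
\end{equation}
which is Ida's equation. Thus, on an open dense subset of $\{dN\ne0\}$, \emph{every static solution
with these matter laws is locally one of Ida's solutions or has one of the symmetric forms
(\ref{forms})}. If $|\beta|\ne|\alpha+3|$, only the symmetric forms occur.

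\subsection{Charge density proportional to energy density}

The law $\sigma=\alpha\mu$ with $\alpha\ne0$ is used in Refs.~\cite{Ray,ALZ}. It gives
$J=-\alpha p\,\mu_p$. Theorems~\ref{T2} and \ref{T3} therefore show that \emph{an isolated body with
$\sigma=\alpha\mu$ and any strictly increasing $\mu(p)$ is spherical}. Nothing is assumed here about
its potentials.

For a polytrope $p\propto\mu^\Gamma$ with $\Gamma>1$, the balanced case cannot occur at all. To see
this, put $y=p/\mu$ and $k=1-1/\Gamma$. In the balanced case we would have $q=-\alpha/(1+3y)$ and
$y'=k\,[2y-T^2(1+3y)]$. The equation $q'=qT^2$ becomes
\begin{equation}
(1-3k)\left(1+3y-\frac{\alpha^2}{1+3y}\right)=-6ky .
\end{equation}
This must hold on an interval, and hence identically in $y$. The pole forces $k=1/3$, and then the
right-hand side does not vanish. So an isolated configuration of such polytropic matter is a single
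spherical ball. Static systems of several bodies are excluded, and Ref.~\cite{MuA} is not needed.

\subsection{The Weyl-Guilfoyle relation}

Guilfoyle \cite{Gui} and Lemos and Zanchin \cite{LZ} considered
$N^2=\alpha(\psi-\psi_0)^2+{\rm const}$ with $\alpha\neq0$. Here $q=N/[\alpha(\psi-\psi_0)]$ and
$q'=q-\alpha q^3$, so that
\begin{equation}
B=(1-\alpha)\,q^3 .
\end{equation}
For $\alpha\ne1$, every barotropic solution therefore has one of the forms (\ref{forms}) near its
regular points, and every isolated configuration is a spherical ball. For barotropic stars, the
spherical symmetry imposed on such interiors is thus no restriction.

\subsection{Inhomogeneous solutions with Weyl's relation}

Alternative (i) of Theorem~\ref{T1} cannot be narrowed. For $c=0$ this is shown by Ida's solutions.
For $c\ne0$, or for constant $\psi$, we have $\varepsilon\ne0$. Take an analytic $\mu(p)$, and let
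$P(U)$ solve $P'=-2\varepsilon\lambda$. With $du=|\varepsilon|^{1/2}dU$ and
$\sigma=-q(\mu+3p)$, the field equations are equivalent to the Einstein-scalar system
\begin{equation}
\Ric=\pm2\,du\otimes du-2Ph,\qquad \Delta u=\mp\tfrac12\,dP/du,
\end{equation}
where $\pm$ is the sign of $\varepsilon$.

Prescribe a flat initial leaf with $K=D^2F$. Choose the analytic function $F$ so that
$(\det D^2F-P)/\varepsilon$ is positive and nonconstant, and set $w^2$ equal to this quantity. The
constraints (\ref{GC}) are then satisfied. The Cauchy-Kovalevskaya theorem in Gaussian coordinates
gives a local solution, and the Bianchi identity propagates the constraints. Since $w$ is not constant
on the initial leaf, the solution is not of type (ii).

\section{Conclusions}

We have replaced the Weyl-Majumdar relation by an arbitrary relation between the potentials of a
barotropic charged fluid. The mechanism behind the resulting classification is visible in (\ref{B}).
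The Euler equation fixes the matter variables on each equipotential. Any failure of balance must
therefore be compensated by a field strength that is constant on that equipotential, and this forces
symmetry. Only Weyl's quadratic relation escapes the constraint.

For an isolated body even this exception disappears. Positive pressure rules out $c\le0$, and for
$c>0$ the body is a charged copy of a neutral star whose equation of state is again monotone. The
non-spherical balanced states contemplated in Ref.~\cite{Ida} thus do not exist as isolated bodies
with positive pressure and $d\mu/dp\geq0$. The inequality $|Q|<M$ is obtained without the condition
$|\sigma|\le\mu$ that underlies the Gibbons-Hull bound \cite{GibH}.

Some cases are not settled here. If the charge per particle is constant over a range of pressures, the
potentials need not be functionally related, and Theorem~\ref{T3} applies only to those solutions that
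are of Weyl type. An incompressible fluid with uniform charge density is an example. We have also left
aside bodies with cavities, and the question whether alternative (ii) of Theorem~\ref{T3} can hold for
several bodies.

\end{document}
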